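\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CO}{\mathcal{O}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\len}{\operatorname{length}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\begin{document}

\title{On the sharp bounds of base change conductors\\
in arbitrary residue characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract}
The base change conductor measures how far a Jacobian is from having semiabelian
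reduction. In residue characteristic zero, if a curve has a regular model with
reduced special fiber, the conductor is at most one sixth of the total Milnor
number. We prove this in every residue characteristic, with no tameness
assumption, answering a question of Eriksson, Halle and Nicaise. More precisely,
the conductor is at most $\frac16\sum_x(\mu_x-m_x+1)$, where $\mu_x$ and $m_x$
are the Milnor numbers and the multiplicities of the singular points. This bound
is attained over every base. We also give a lower bound, valid for non-reduced
fibers too, which extends the inequality $c_1^2(F)\geq\chi_F$ to wild
ramification.

\medskip
\noindent{\bf Keywords} base change conductor, Milnor number, wild ramification,
Chern numbers of singular fibers

\medskip
\noindent{\bf MSC(2020)} 14D06, 14H25, 11G20, 14B05

\section{Introduction}

\subsection{Base change conductors}

Let $R$ be a complete discrete valuation ring with uniformizer $\pi$, fraction
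field $K$, and algebraically closed residue field $k$ of characteristic
$p\geq0$. Both equal and mixed characteristic are allowed. Let $C$ be a smooth
projective geometrically connected curve of genus $g\geq1$ over $K$. A
{\it model} of $C$ is a flat projective $R$-scheme with generic fiber $C$.

Choose a finite separable extension $K'/K$, of degree $e$ and with ring of
integers $R'$, over which $C$ has semistable reduction. Let $\mathcal J$ and
$\mathcal J'$ be the N\'eron models of the Jacobian over $R$ and $R'$. Chai's
{\it base change conductor} (\cite{Ch00}) is
$$c(C)=\frac1e\len_{R'}\operatorname{coker}
\big(\operatorname{Lie}\mathcal J\otimes_RR'\to\operatorname{Lie}\mathcal J'\big).$$
We write $\delta(C)$ for $1/e$ times the number of nodes in the special fiber of
the minimal regular model over $R'$. Neither number depends on $K'$.

For a regular model $X$ of $C$, put
$$\mu(X)=-\operatorname{Art}(X)
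=\chi(X_k)-\chi(C_{\bar K})+\operatorname{Sw}H^1(C_{\bar K},\mathbb Q_\ell),$$
where $\chi$ is the $\ell$-adic Euler characteristic and $\operatorname{Sw}$ is
the Swan conductor. If $X_k$ is reduced, then $\mu(X)$ is the sum of the Milnor
numbers $\mu_x$ of $X/R$ at the singular points $x$ of $X_k$
(see \S\ref{subsectMilnor}).

Over the complex numbers, an inequality of Tan \cite[Proposition 3.5]{Ta96}
says that $6c(C)\leq\mu(X)-\delta(C)$ when $X_k$ is reduced. In that setting
$c(C)$ is the sum of the spectral genera of the singular points. Eriksson and
Freixas i Montplet \cite{EF} conjectured that each of these is at most
$(\mu_x-1)/6$, and proved it for irreducible and for quasi-homogeneous germs.

Bounds for the tame part of $c(C)$ can be carried over from characteristic zero
by Winters' existence theorem, because the tame part depends only on the
combinatorial type of the fiber. Eriksson, Halle and Nicaise
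\cite[\S6.4]{EHN} point out that such an argument does not seem to apply to the
upper bound for $c(C)$ itself, and leave its extension to characteristic $p$
open. We state the question in the following form.

\begin{question}\label{quest}
Let $p>0$, and let $X$ be a regular model of $C$ with reduced special fiber. Is
$c(C)\leq\frac16\mu(X)$?
\end{question}

In the wild case, both sides can be arbitrarily large while $X_k$ stays fixed.
Our main result answers the question affirmatively, in two stronger forms.

\begin{theorem}\label{thmUpper}
Let $X$ be a regular model of $C$ with reduced special fiber, and let $m_x$
denote the multiplicity of $X_k$ at $x$. Then
\begin{equation}\label{eqUpper1}
c(C)\leq\frac16\big(\mu(X)-\delta(C)\big),
\end{equation}
and
\begin{equation}\label{eqUpper2}
c(C)\leq\frac16\sum_{x\in\operatorname{Sing}X_k}(\mu_x-m_x+1).
\end{equation}
In particular, $c(C)<\frac16\mu(X)$ unless $X$ is smooth over $R$.
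\end{theorem}

Inequality (\ref{eqUpper1}) is Tan's inequality over an arbitrary base. Since
$m_x\geq2$, inequality (\ref{eqUpper2}) gives
$c(C)\leq\frac16\sum_x(\mu_x-1)$, the bound predicted by \cite{EF} over
$\mathbb C$. Reducedness cannot be dropped: a multiple of a smooth complex
curve of genus at least 2 has $c(C)=\frac14\mu(X)>0$ (see \cite{LT13}).

\begin{theorem}\label{thmOptimum}
{\upshape(1)} For every $R$ and every $m\geq3$ invertible in $k$, there is a
regular model whose special fiber is reduced and has exactly one singular
point, of multiplicity $m$, such that equality holds in
{\upshape(\ref{eqUpper2})}.

{\upshape(2)} Let $R=k[[\pi]]$ with $p>0$, and let $q>1$ be a power of $p$. For
every $r\geq1$ there is a regular model $X$, whose special fiber is the plane
curve $v^qz=u^{q+1}$, such that
$$\mu(X)=rq^2,\qquad\delta(C)=0,\qquad
c(C)=\frac16\Big(1-\frac1q\Big)\mu(X).$$
\end{theorem}

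By (2), the constant $\frac16$ cannot be lowered even when the Swan conductor
accounts for almost all of $\mu(X)$.

\subsection{Chern numbers of singular fibers}

Let $g\geq2$, and let $F$ be the special fiber of the minimal regular model $X$.
In our notation, the Chern numbers of $F$ introduced in \cite{Ta96} are
$$\chi_F=c(C),\qquad c_2(F)=\mu(X)-\delta(C),\qquad c_1^2(F)=12\chi_F-c_2(F).$$
So (\ref{eqUpper1}) reads $c_1^2(F)\leq c_2(F)$. In the other direction, Lu and
Tan \cite[p.~3395]{LT13} asked whether $c_1^2(F)\geq\chi_F$ for complex
fibrations. Enokizono \cite{En} derived this from the Morsification conjecture,
and he reports there that Cheng and Lu have answered the question
unconditionally. We show that the inequality also holds in positive and mixed
characteristic.

\begin{theorem}\label{thmLower}
Let $g\geq2$, and let $X$ be the minimal regular model of $C$. Assume that the
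multiplicities of the components of $X_k$ have greatest common divisor $1$.
Then
$$c(C)\geq\frac1{11}\big(\mu(X)-\delta(C)\big).$$
\end{theorem}

The constant $\frac1{11}$ is optimal, see Remark \ref{remCusp}.

\subsection{Faltings heights}

Let $J$ be the Jacobian of a curve over a number field $L$. Its Faltings height
$h(J/L)$, normalized by $[L:\mathbb Q]$, exceeds the stable height
$h_{\rm st}(J)$ by $[L:\mathbb Q]^{-1}\sum_\fp c_\fp\log N\fp$. Here the
subscript $\fp$ denotes an invariant computed over the completed strict
henselization at $\fp$. So Theorems \ref{thmUpper} and \ref{thmLower} give the
following, with no exception at the small primes.

\begin{corollary}
Let $J$ be the Jacobian of a curve of genus $g\geq2$ over $L$ whose minimal
regular model has reduced fibers. Put
$\Delta=[L:\mathbb Q]^{-1}\sum_\fp(\mu_\fp-\delta_\fp)\log N\fp$. Then
$$\frac{\Delta}{11}\leq h(J/L)-h_{\rm st}(J)\leq\frac{\Delta}6.$$
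\end{corollary}

In \S\ref{sectPrel} we express $c(C)$ by intersection numbers on a semistable
model. In \S\ref{sectLocal} we bound the contribution of each singular point.
The semistable model is never described explicitly. We intersect two polar
curves on it, and control the wild ramification by one inequality between
differents. Theorems \ref{thmUpper} and \ref{thmLower} are proved in
\S\ref{sectGlobal}, and Theorem \ref{thmOptimum} in \S\ref{sectOptimum}.

\section{Preliminaries}\label{sectPrel}

\subsection{Noether formula}

We denote by $\pi'$ a uniformizer of $R'$, and put $X'=X\otimes_RR'$. For a
model $X$ over $R$ and a model $Y$ over $R'$, we write
$\omega_X=\omega_{X/R}$ and $\omega_Y=\omega_{Y/R'}$. We use three known
results.

\smallskip
(a) For any model $X_1$ of $C$, there are a finite separable extension $K'/K$
and a regular semistable model over $R'$ which dominates $X_1\otimes_RR'$
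(\cite{Li06,Te10}, followed by the minimal desingularization).

(b) Let $X$ be a regular model such that the multiplicities of $X_k$ have
greatest common divisor $1$. Then $H^1(X,\omega_X)\cong R$, and
$H^0(X,\omega_X)$ is canonically dual to $\operatorname{Lie}\mathcal J$
(Raynaud, see \cite[Chapter 9]{BLR}).

(c) For a regular model $X$, Deligne's isomorphism from the Deligne pairing of
$\omega$ with itself to $(\det R\Gamma(\omega))^{\otimes12}$, which is defined
on the generic fiber and commutes with base change, vanishes to order $\mu(X)$
over $R$ (\cite{Sa88}).

\smallskip
The following consequence is of the kind used in \cite{Ta96,EHN}.

\begin{lemma}\label{lemNoether}
Let $X$ be as in {\upshape(b)}, and let $Y_0$ be a regular semistable model over
$R'$ with $n$ nodes. Let $Y$ be a regular model over $R'$ with morphisms of
models $f:Y\to X'$ and $\psi:Y\to Y_0$. Define a vertical divisor $D$ by
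$f^*\omega_{X'}=(\psi^*\omega_{Y_0})(D)$, the identification being the identity
on the generic fiber. Then
$$12e\,c(C)=e\mu(X)-n+D\cdot(f^*\omega_{X'}+\psi^*\omega_{Y_0}).$$
\end{lemma}

\begin{proof}
Compare the lattices defined by $X'$ and by $Y_0$ on the two sides of Deligne's
isomorphism over $K'$. In $\det R\Gamma(\omega)$ their index is $e\,c(C)$, by
(b). The Deligne pairings can be computed on $Y$, so there the index is
$D\cdot(f^*\omega_{X'}+\psi^*\omega_{Y_0})$. By (c), the two orders of
vanishing are $e\mu(X)$ and $\mu(Y_0)=n$.
\end{proof}

\subsection{Milnor numbers}\label{subsectMilnor}

From now until the end of \S\ref{sectLocal}, $X$ is a regular model with reduced
special fiber. Let $x$ be a singular point of $X_k$, let $(\CO,\fm)$ be the
local ring of $X$ at $x$, and let $u,v$ generate $\fm$. Then
$\widehat\CO=R[[u,v]]/(G)$ for some $G$, and the {\it Milnor number} is
$\mu_x=\len\widehat\CO/(G_u,G_v)$. The Deligne--Milnor formula, which is known
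for relative curves (\cite{Bl87,Or03}), says that $\mu(X)=\sum_x\mu_x$.

Let $\eta$ generate $\omega_X$ at $x$. Using the canonical map
$\Omega_{X/R}\to\omega_X$, write $du=P\eta$ and $dv=Q\eta$ with $P,Q\in\CO$.
Since $du/G_v=-dv/G_u$ is a generator after completion,
\begin{equation}\label{eqMilnor}
\mu_x=\len\CO/(P,Q).
\end{equation}

\subsection{Admissible models}

The scheme $X'$ is Cohen--Macaulay, and it is smooth over $R'$ outside finitely
many points. So it is normal. We identify the special fibers of $X$ and $X'$.
A morphism of models $f:Y\to X'$ is called {\it admissible} if $Y$ is regular
and semistable and $f$ is an isomorphism over the smooth locus of $X'$.

A $(-1)$-curve in $Y_k$ meets the rest of $Y_k$ at one point, so contracting it
gives again a regular semistable model. Hence any model provided by (a) becomes
admissible after contracting the curves over the smooth locus.

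Fix an admissible $Y$ and a singular point $x$. A divisor on $Y$ is called
{\it exceptional} if it is supported over $x$. For exceptional divisors we put
$$\pr{Z}{Z'}=-Z\cdot Z'.$$
We call $Z$ {\it anti-nef} if $Z\cdot E\leq0$ for every exceptional curve $E$.
In that case $\pr{Z}{Z'}$ is non-decreasing in $Z'$. By adjunction, an
exceptional curve $E$ has $\omega_Y\cdot E\geq0$, unless it is a $(-1)$-curve,
and then $\omega_Y\cdot E=-1$.

Let $\CO'=\CO\otimes_RR'$ be the local ring of $X'$ at $x$. For
$0\neq s\in\CO'$, write the divisor of $s$ on
$Y\times_{X'}\operatorname{Spec}\CO'$ as $Z_s+H_s$, where $Z_s$ is exceptional
and $H_s$ has no exceptional component. Then $Z_s\cdot E=-H_s\cdot E$ for
exceptional $E$, so $Z_s$ is anti-nef. If $s,s'\in\CO$ generate an
$\fm$-primary ideal, then the projection formula gives
\begin{equation}\label{eqLength}
e\cdot\len\CO/(s,s')=\len\CO'/(s,s')=H_s\cdot H_{s'}+\pr{Z_s}{Z_{s'}}.
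\end{equation}
Here $H_s\cdot H_{s'}\geq0$ is the sum of the local intersection numbers over
$x$.

Let $D_x$ be the exceptional divisor whose coefficient at $E$ is the order of
the pole of $\eta$ along $E$, as a rational section of $\omega_Y$. Then
\begin{equation}\label{eqD}
\pr{D_x}{Z}=\omega_Y\cdot Z\qquad\text{for every exceptional }Z.
\end{equation}
Let $n_x$ be the number of nodes of $Y_k$ over $x$, and put
$$\sigma_x=\pr{D_x}{D_x}-n_x.$$
Contracting an exceptional $(-1)$-curve lowers both $\pr{D_x}{D_x}$ and $n_x$
by $1$, so it does not change $\sigma_x$. Lemma \ref{lemNoether}, with $Y_0=Y$,
gives
\begin{equation}\label{eqNoether}
12e\,c(C)=\sum_x(e\mu_x+\sigma_x).
\end{equation}

\section{Bounds of local contributions}\label{sectLocal}

In this section $x$ is fixed, and we write $\mu,m,D,n,\sigma$ for
$\mu_x,m_x,D_x,n_x,\sigma_x$. The coefficient of a curve $E$ in a divisor $Z$
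is denoted by $Z_E$.

\subsection{Polar curves}

\begin{proposition}\label{propTan}
If the admissible model $Y$ has no exceptional $(-1)$-curve, then
$\sigma\leq e\mu-2n$.
\end{proposition}

\begin{proof}
Since $k$ is infinite, we may replace $u,v$ by two general linear combinations.
Then $du$ and $dv$, as sections of $\omega_Y$, vanish to the same order
$A_E\geq0$ along each component $E$ of $Y_k$ which meets $f^{-1}(x)$. If $E$ is
not exceptional, then $A_E=0$, because $du$ and $dv$ generate $\Omega_{X/R}$
near $x$. So $A=\sum A_EE$ is exceptional, and $Z_P=Z_Q=D+A$. We have
$\pr DA=\omega_Y\cdot A\geq0$. Hence, by (\ref{eqMilnor}) and
(\ref{eqLength}),
$$e\mu\geq\pr DD+\pr AA+H_P\cdot H_Q.$$
It remains to show that $\pr AA+H_P\cdot H_Q\geq n$.

For a node $z$ over $x$, let $s_z$ be the difference of the coefficients of $A$
on the two branches at $z$. Since $Y_k$ is reduced, $\pr AA=\sum_zs_z^2$. So it
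suffices to show that $z\in H_P\cap H_Q$ when $s_z=0$.

The completed local ring at $z$ is $R'[[\xi,\zeta]]/(\xi\zeta-\pi')$, and
$d\xi/\xi$ generates $\omega_Y$ there. Every element of this ring has a unique
expansion in $1,\xi^i,\zeta^i$ $(i\geq1)$ with coefficients in $R'$. If
$u=c_0+\sum a_i\xi^i+\sum b_i\zeta^i$, then
$$du=\Big(\sum ia_i\xi^i-\sum ib_i\zeta^i\Big)\frac{d\xi}{\xi}.$$
If $du$ has the same order $j$ along both branches, then the series in
parentheses is divisible by $\pi'^j$. The quotient is a local equation of
$H_P$, and it has no constant term. So $z\in H_P$. In the same way,
$z\in H_Q$.
\end{proof}

Now let $u,v$ be arbitrary generators of $\fm$. Put $U=Z_u$, $V=Z_v$, and
\begin{equation}\label{eqPhi}
\Phi(Y)=\omega_Y\cdot U+\omega_Y\cdot V+\pr UV+n.
\end{equation}

\begin{lemma}\label{lemPolar}
If every exceptional $(-1)$-curve of the admissible model $Y$ meets
$H_u\cup H_v$, then $e\mu-\sigma\geq\Phi(Y)$.
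\end{lemma}

\begin{proof}
Assume first that every exceptional $(-1)$-curve meets $H_u$. Then
$(D+U)\cdot E=-(\omega_Y+H_u)\cdot E\leq0$ for every exceptional $E$. So $D+U$
is anti-nef.

At the generic point of an exceptional curve $E$, the function $u$ is
$\pi'^{U_E}$ times a unit. Since $d\pi'=0$ in $\Omega_{Y/R'}$, the form
$du=P\eta$ vanishes there to order at least $U_E$. Thus $Z_P\geq D+U$, and
likewise $Z_Q\geq D+V$. As $Z_Q$ and $D+U$ are anti-nef, (\ref{eqLength}) gives
$$e\mu\geq\pr{Z_P}{Z_Q}\geq\pr{D+U}{Z_Q}\geq\pr{D+U}{D+V}.$$
By (\ref{eqD}), the right side equals $\sigma+\Phi(Y)$.

In general, let $E$ be an exceptional $(-1)$-curve disjoint from $H_u$. Then
$\beta=H_v\cdot E\geq1$. Let $\epsilon:Y\to Y_1$ contract $E$, and let
$U_1,V_1$ be the corresponding divisors on $Y_1$. We have
$$U=\epsilon^*U_1,\qquad V=\epsilon^*V_1+\beta E,\qquad
\omega_Y=(\epsilon^*\omega_{Y_1})(E).$$
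So $\Phi(Y)=\Phi(Y_1)-\beta+1\leq\Phi(Y_1)$, while $\sigma$ is unchanged. The
model $Y_1$ satisfies the hypothesis again, because any new $(-1)$-curve passes
through the point $\epsilon(E)$, which lies on the image of $H_v$. After
finitely many such contractions we are in the first case.
\end{proof}

\subsection{Monomial valuations}

For coprime positive integers $a,b$, let $w_{a,b}$ be the monomial valuation of
$\CO$ with $w_{a,b}(u)=a$ and $w_{a,b}(v)=b$. The elements of value at least $j$
form the ideal generated by the monomials $u^\alpha v^\beta$ with
$a\alpha+b\beta\geq j$. It is the valuation of a curve on a regular model
obtained from $X$ by blowing up points, and the discrepancy of this curve is
$a+b-1$. Up to scaling, it is the only valuation centered at $x$ for which
$u^b/v^a$ is a unit with residue transcendental over $k$. Put
$$N_{a,b}=w_{a,b}(\pi).$$

The next lemma is the only place where the ramification of $K'/K$ has to be
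estimated. It is a local counterpart of the comparison between semistable and
logarithmic differentials in \cite{EHN15}.

\begin{lemma}\label{lemDifferent}
Let $E$ be an exceptional curve of an admissible model, and assume that
$\ord_E$ restricts to $\rho\,w_{a,b}$ on $K(C)$. Put $N=N_{a,b}$. Then
$\rho=e/N$, and
$$D_E\geq\rho(N-a-b).$$
\end{lemma}

\begin{proof}
Since $Y_k$ is reduced, $\ord_E\pi'=1$ and $\ord_E\pi=e$. So $\rho=e/N$.

Let $A\subset K(C)$ be the valuation ring of $w_{a,b}$, let $\tau$ be a
uniformizer of $A$, and let $B$ be the integral closure of $A$ in $K'(C)$. Then
$\rho=\ord_E\tau$ is an integer, and $\CO_{Y,E}$ is a localization of $B$. Let
$d_B$ and $d$ be the orders along $E$ of the differents of $B/A$ and of $R'/R$.

The form $\eta$ has order $a+b-1$ in $\omega_{A/R}$. By the transitivity of
dualizing sheaves, its order along $E$ is $\rho(a+b-1)+d_B$ in $\omega_{Y/R}$,
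and hence $\rho(a+b-1)+d_B-d$ in $\omega_{Y/R'}$. Thus
$$D_E=d-d_B-\rho(a+b-1),$$
and we have to prove that $d-d_B\geq e-\rho$.

Let $\Theta(T)\in R[T]$ be the minimal polynomial of $\pi'$. It is an Eisenstein
polynomial of degree $e$, it remains irreducible over $K(C)$, and
$d=\ord_E\Theta'(\pi')$. Write
$$\frac{\Theta(T)}{T-\pi'}=\sum_{i=0}^{e-1}\beta_iT^i.$$
Then $\beta_i\equiv\pi'^{e-1-i}\pmod{\pi R'}$, so $\ord_E\beta_i=e-1-i$. By
Euler's formula, the basis dual to $(\pi'^i)$ under the trace form is
$(\beta_i/\Theta'(\pi'))$.

The element $\pi'^\rho/\tau$ lies in $B$, because its $N$-th power
$(\pi'^e/\pi)(\pi/\tau^N)$ does. So $B$ contains the $A$-lattice with basis
$\pi'^i/\tau^{\lfloor i/\rho\rfloor}$, $0\leq i<e$. Dually, the inverse
different of $B/A$ is contained in the $A$-span of the elements
$\tau^{\lfloor i/\rho\rfloor}\beta_i/\Theta'(\pi')$. Their orders along $E$ are
$$\rho\lfloor i/\rho\rfloor+e-1-i-d\geq e-\rho-d.$$
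Hence $-d_B\geq e-\rho-d$.
\end{proof}

Put $I_{a,b}=(u^b,v^a)$, and suppose that $I_{a,b}\CO_Y=\CO_Y(-M)$ is
invertible. Then $M$ is exceptional, with $M_E=\min(bU_E,aV_E)$. The function
$\varphi=u^b/v^a$ defines a morphism to $\mP^1$ near $f^{-1}(x)$, of degree
$-M\cdot E$ on an exceptional curve $E$. We call $E$ an {\it $(a,b)$-curve} if
$M\cdot E<0$. In that case $\varphi|_E$ is not constant, so
Lemma \ref{lemDifferent} applies to $E$, and
\begin{equation}\label{eqRees}
\frac{U_E}{V_E}=\frac ab,\qquad M_E=\frac{eab}{N_{a,b}},\qquad
D_E\geq\frac{N_{a,b}-a-b}{ab}\,M_E.
\end{equation}
Two general linear combinations $s,s'$ of $u^b$ and $v^a$ have $Z_s=Z_{s'}=M$
and $H_s\cap H_{s'}=\emptyset$. So $\pr MM=eab$ by (\ref{eqLength}). Together
with (\ref{eqD}) and (\ref{eqRees}), this gives
\begin{equation}\label{eqKM}
\omega_Y\cdot M=\sum_ED_E\,(-M\cdot E)
\geq\frac{N_{a,b}-a-b}{ab}\pr MM=e(N_{a,b}-a-b).
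\end{equation}

Now take two such pairs $(a,b)$ and $(a',b')$, possibly equal, with
$a/b\geq a'/b'$. We call an admissible model {\it adapted} to them if both
$I_{a,b}$ and $I_{a',b'}$ become invertible on it, and if no exceptional
$(-1)$-curve can be contracted without losing this property.

\begin{lemma}\label{lemAdapted}
On an adapted model,
$$\mu-\frac\sigma e\ \geq\ \frac{N_{a,b}-a-b}{b}+\frac{N_{a',b'}-a'-b'}{a'}
+1+\frac ne.$$
\end{lemma}

\begin{proof}
Let $M$ and $M'$ be the divisors of the two ideals, and let $E$ be an
exceptional $(-1)$-curve. If $M\cdot E=M'\cdot E=0$, then $\CO_Y(-M)$ and
$\CO_Y(-M')$ descend, with their generating sections, to the contraction of
$E$. This contradicts adaptedness. So $E$ is an $(a,b)$-curve or an
$(a',b')$-curve.

It follows that a ratio of powers of $u$ and $v$ has both a zero and a pole on
$E$. Only one point of $E$ lies on another component of $Y_k$, so $E$ meets
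$H_u\cup H_v$. By Lemma \ref{lemPolar}, $e\mu-\sigma\geq\Phi(Y)$. We now
estimate the terms of (\ref{eqPhi}).

The effective divisor $bU-M$ is supported on curves with $U_E/V_E>a/b$, and the
effective divisor $a'V-M'$ is supported on curves with $U_E/V_E<a'/b'$. By
(\ref{eqRees}), neither contains a $(-1)$-curve. So $\omega_Y$ has non-negative
degree on both, and (\ref{eqKM}) gives
$$b\,\omega_Y\cdot U\geq e(N_{a,b}-a-b),\qquad
a'\,\omega_Y\cdot V\geq e(N_{a',b'}-a'-b').$$
At each point over $x$, one of $u^b$ and $v^a$ is a local equation of $M$. Hence
$H_u\cap H_v=\emptyset$, and $\pr UV=e$ by (\ref{eqLength}).
\end{proof}

\subsection{Number of nodes}

The initial form of $\pi$ in $\operatorname{gr}_\fm\CO=k[u,v]$ has degree $m$,
and it defines the tangent cone of $X_k$ at $x$. Let $k_1,\ldots,k_s$ be the
multiplicities of its distinct linear factors. Thus $k_i$ is the sum of the
multiplicities of the branches of $X_k$ with the $i$-th tangent.

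\begin{lemma}\label{lemNodes}
Let $Y$ be admissible.

{\upshape(1)} If $I_{1,1}\CO_Y$ is invertible, then
$n\geq\frac em\sum_{i=1}^s\frac1{k_i}$.

{\upshape(2)} If $u$ does not divide the initial form of $\pi$, and
$I_{a,b}\CO_Y$ is invertible, then $n\geq\frac{ea}{mN_{a,b}}$.
\end{lemma}

\begin{proof}
Let $I_{a,b}\CO_Y=\CO_Y(-M)$ and $\varphi=u^b/v^a$, where $(a,b)=(1,1)$ in (1).
Put $h=eab/N_{a,b}$. The fiber $f^{-1}(x)$ is a connected curve, and its points
on the strict transform of $X_k$ correspond to the branches of $X_k$ at $x$.

Form the graph whose vertices are the exceptional curves and these branches,
and whose edges are the $n$ nodes over $x$. Regard $M$ as a function on the
vertices, with value $0$ at the branches. For a vertex $y$, let $\Delta(y)$ be
the sum of $M_{y'}-M_y$ over the edges $yy'$. There are three kinds of
vertices.
\begin{itemize}
\item An $(a,b)$-curve has $M_y=h$.
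\item Any other exceptional curve has $\Delta(y)=M\cdot y=0$, and $\varphi$ is
constant on it.
\item At a branch, $\Delta(y)>0$ is the order of $I_{a,b}$ on the normalization
of the branch. We assign to it the value of $\varphi$ at its node.
\end{itemize}
For $t\in\mP^1(k)$, let $S_t$ be the set of vertices of the last two kinds with
$\varphi=t$, and put $J_t=\sum_{y\in S_t}\Delta(y)$. An edge starting in $S_t$
ends in $S_t$ or at an $(a,b)$-curve.

Suppose that $J_t>0$, and let $\lambda\in(0,h)$ be irrational. Sum $\Delta$
over the set $\{y\in S_t:M_y<\lambda\}$, which contains all the branches in
$S_t$. The sum is $J_t$, and the edges inside the set cancel. Along every edge
leaving the set, $M$ increases from below $\lambda$ to above $\lambda$. So
there is at least one such edge, and the increase along it is at most $J_t$.
As $\lambda$ is arbitrary, at least $h/J_t$ edges have an end in $S_t$.
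Different values of $t$ give different edges. Hence
$$n\geq\sum_{t:\,J_t>0}\frac h{J_t}.$$
In (1), $h=e/m$ and the positive $J_t$ are $k_1,\ldots,k_s$. In (2), the orders
of $u$ on the branches add up to $m$, so $J_t\leq bm$ for every $t$.
\end{proof}

\subsection{The bound in terms of the multiplicity}

\begin{proposition}\label{propMult}
There are generators $u,v$ of $\fm$ and pairs $(a,b)$, $(a',b')$, independent
of $K'$, such that every adapted model satisfies
$$\sigma\leq e(\mu-2m+2).$$
\end{proposition}

\begin{proof}
Suppose that $v$ divides the initial form of $\pi$ exactly $j\geq1$ times. Give
$u$ and $v$ the weights $j$ and $j+1$. Among the monomials of the initial form,
$u^{m-j}v^j$ has weight $j(m+1)$, and the others have larger weight. Among the
monomials of degree greater than $m$, $u^{m+1}$ has weight $j(m+1)$, and the
others have larger weight. Hence
\begin{equation}\label{eqN}
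N_{j,j+1}=j(m+1),\qquad\frac{N_{j,j+1}-2j-1}{j}=m-1-\frac1j.
\end{equation}
The same holds with $u$ and $v$ interchanged, and $N_{1,1}=m$. Put
$S=\mu-\sigma/e$. We prove $S\geq2m-2$ by applying Lemma \ref{lemAdapted} in
four cases.

\medskip
\underline{Case (I)} All tangents are simple. Take $(a,b)=(a',b')=(1,1)$. By
Lemma \ref{lemNodes} (1), $n\geq e$. So
$$S\geq2(m-2)+1+1=2m-2.$$

\underline{Case (II)} There is only one tangent. Choose $v$ so that the initial
form is a multiple of $v^m$, and take $(a,b)=(a',b')=(m,m+1)$. By (\ref{eqN})
and Lemma \ref{lemNodes} (2), $n\geq e/(m(m+1))$. So
$$S\geq\Big(m-2+\frac1{m+1}\Big)+\Big(m-1-\frac1m\Big)+1+\frac1{m(m+1)}=2m-2.$$

\underline{Case (III)} There is exactly one multiple tangent, and its
multiplicity $j$ satisfies $2\leq j\leq m-1$. Let it be $v=0$, and take
$(a,b)=(1,1)$, $(a',b')=(j,j+1)$. By Lemma \ref{lemNodes} (1),
\begin{align*}
S&\geq(m-2)+\Big(m-1-\frac1j\Big)+1+\frac1m\Big(m-j+\frac1j\Big)\\
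&=2m-2+\frac{(j-1)(m-j-1)}{mj}\ \geq\ 2m-2.
\end{align*}

\underline{Case (IV)} There are at least two multiple tangents. Let two of them
be $u=0$ and $v=0$, with multiplicities $i,j\geq2$. Take $(a,b)=(i+1,i)$ and
$(a',b')=(j,j+1)$. Then
\[
S\geq\Big(m-1-\frac1i\Big)+\Big(m-1-\frac1j\Big)+1\geq2m-2.\qedhere
\]
\end{proof}

\section{Bounds of base change conductors}\label{sectGlobal}

\subsection{Upper bounds}

\begin{proof}[Proof of Theorem \ref{thmUpper}]
Take an admissible model in which no $(-1)$-curve is contracted by $f$. By
(\ref{eqNoether}) and Proposition \ref{propTan},
$$12e\,c(C)\leq2e\mu(X)-2\sum_xn_x.$$
This model dominates the minimal regular model over $R'$, so
$\sum_xn_x\geq e\,\delta(C)$. This proves (\ref{eqUpper1}).

Next, choose at each singular point the two ideals given by Proposition
\ref{propMult}, and let $X_1$ be the blow-up of $X$ along the product of all
these ideals. Apply (a) to $X_1$. Then contract $(-1)$-curves lying over points
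of $X'$ for as long as all the ideals remain invertible. The result is an
admissible model which is adapted at every singular point. By (\ref{eqNoether})
and Proposition \ref{propMult},
$$12\,c(C)\leq\sum_x(2\mu_x-2m_x+2),$$
which is (\ref{eqUpper2}). The last assertion follows because $m_x\geq2$.
\end{proof}

\subsection{Lower bound}

In this subsection $X_k$ need not be reduced, so $X'$ need not be normal. The
argument filters the canonical sections by their elementary divisors, in the
spirit of Xiao's method for slope inequalities (\cite{Xi87}).

\begin{proof}[Proof of Theorem \ref{thmLower}]
By (a), choose a regular semistable model $f:Y\to X'$. Let $\psi:Y\to Y_0$ be
the morphism to the minimal regular model over $R'$, and let $W$ be the stable
model. Then $\omega_{Y_0}$ is the pullback of $\omega_W$. Define $D$ as in
Lemma \ref{lemNoether}.

\smallskip
Claim 1: $D\geq0$.

Take $j$ such that $\omega_W^{\otimes j}$ is globally generated. Its sections
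are sections of $\omega_Y^{\otimes j}$, because
$\psi^*\omega_{Y_0}\subset\omega_Y$. Over a point of codimension one in $X'$,
the scheme $Y$ is the normalization of $X'$. There
$\omega_Y=\mathfrak c\,\omega_{X'}$, where $\mathfrak c\subset\CO_{X'}$ is the
conductor ideal. So our sections are sections of $\omega_{X'}^{\otimes j}$ in
codimension one, and hence everywhere, as $X'$ is Cohen--Macaulay. Thus
$\psi^*\omega_{Y_0}^{\otimes j}\subset f^*\omega_{X'}^{\otimes j}$, which proves
Claim 1.

\smallskip
Claim 2: $e\,c(C)\leq D\cdot\psi^*\omega_{Y_0}$.

For a component $T$ of $W_k$, let $d_T\geq0$ be the coefficient of its strict
transform in $D$. For $l\geq1$, let $\Gamma_l$ be the union of the components
with $d_T\geq l$. Then
$$D\cdot\psi^*\omega_{Y_0}=\sum_Td_T\deg\omega_W|_T
=\sum_{l\geq1}\deg\omega_W|_{\Gamma_l}.$$
By Claim 1, $H^0(W,\omega_W)$ consists of sections of $f^*\omega_{X'}$. The
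argument of Claim 1 with $j=1$ shows that it is even contained in
$H^0(X',\omega_{X'})$. Choose a basis $s_1,\ldots,s_g$ of the first module and
integers $j_i\geq0$ such that the $\pi'^{-j_i}s_i$ form a basis of the second.
By (b), $e\,c(C)=\sum_ij_i$.

The section $s_i$ vanishes along $T$ to order at least $j_i-d_T$. So if
$j_i\geq l$, its reduction vanishes on all components outside $\Gamma_l$, and
is therefore a section of $\omega_{\Gamma_l}$. The reductions are linearly
independent. Hence
$$\#\{i:j_i\geq l\}\leq h^0(\Gamma_l,\omega_{\Gamma_l})=\sum_\Gamma p_a(\Gamma),$$
where $\Gamma$ runs over the connected components of $\Gamma_l$. For each of
them, ampleness and adjunction give
$$\deg\omega_W|_\Gamma\geq\max\{1,\,2p_a(\Gamma)-2\}\geq p_a(\Gamma).$$
Summing over $\Gamma$ and $l$, we obtain Claim 2.

\smallskip
Since $X$ is minimal, $\omega_X$ has non-negative degree on every component of
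$X_k$. So $D\cdot f^*\omega_{X'}\geq0$ by Claim 1. Now Lemma \ref{lemNoether}
and Claim 2 give
\[
12e\,c(C)\geq e\mu(X)-e\,\delta(C)+e\,c(C).\qedhere
\]
\end{proof}

\section{Proof of sharpness, Theorem \ref{thmOptimum}}\label{sectOptimum}

If a model $X\subset\mP^2_R$ has degree $d$ and affine equation $G(u,v)=0$, then
the forms $u^iv^j\,du/G_v$ with $i+j\leq d-3$ are a basis of
$H^0(X,\omega_X)$. We compute $c(C)$ from these bases by (b).

\begin{proof}[Proof of Theorem \ref{thmOptimum}]
(1) Let $X$ be defined by $u^m+v^m=\pi z^m$. It is regular, and its special
fiber consists of $m$ lines through the origin $x$. We have $m_x=m$ and
$\mu_x=(m-1)^2$.

The substitution $u=\pi^{1/m}\bar u$, $v=\pi^{1/m}\bar v$ gives the Fermat
curve, which is smooth over $R'$. It turns $u^iv^j\,du/v^{m-1}$ into
$\pi^{-(m-2-i-j)/m}$ times the corresponding form in $\bar u,\bar v$. So
$$c(C)=\sum_{l=0}^{m-3}\frac{(l+1)(m-2-l)}m=\frac{(m-1)(m-2)}6
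=\frac{\mu_x-m_x+1}6.$$

(2) Let $X$ be defined by
$$v^qz+\pi^rvz^q=u^{q+1}+\pi z^{q+1}.$$
Its special fiber is $v^qz=u^{q+1}$, which is singular only at the origin. There
the affine equation $G=v^q+\pi^rv-u^{q+1}-\pi$ has the linear term $-\pi$, so
$X$ is regular. Since $G_u=-u^q$ and $G_v=\pi^r$,
$$\mu(X)=\len R[[u,v]]/(G,u^q,\pi^r)=rq^2.$$

Let $K'$ contain elements $\alpha$ and $t$ with $\alpha^q+\pi^r\alpha=\pi$ and
$t^{q^2-1}=\pi^r$. The substitution $u=t^q\bar u$, $v=\alpha+t^{q+1}\bar v$
gives the Hermitian curve $\bar v^q+\bar v=\bar u^{q+1}$, which is smooth over
$R'$. So $C$ is smooth of genus $g=q(q-1)/2$, and $\delta(C)=0$. A basis of
$H^0(X',\omega_{X'})$ is given by
$$u^i(v-\alpha)^j\frac{du}{\pi^r}
=t^{\,q(i+1)+(q+1)j-(q^2-1)}\,\bar u^i\bar v^j\,d\bar u,\qquad i+j\leq q-2.$$
Both $i$ and $j$ have mean value $(q-2)/3$, so the exponent of $t$ has mean
value $-(q^2-1)/3$. Therefore
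\[
c(C)=\frac{gr}3=\frac{rq(q-1)}6=\frac16\Big(1-\frac1q\Big)\mu(X).\qedhere
\]
\end{proof}

\begin{remark}
For $q\geq3$, the fibers in (2) have $c_1^2(F)=rq(q-2)$, which is unbounded for
fixed genus. So the inequality $c_1^2(F)\leq4g-4$ of
\cite[Theorem 3.3]{Ta96} does not extend to wild ramification, even for
integral fibers.
\end{remark}

\begin{remark}\label{remCusp}
Let $6$ be invertible in $k$, and let $X$ be the genus 2 model
$v^2=(u^3+\pi)(u^3+1)$. It is regular and minimal, and its special fiber has
one cusp, with $\mu_x=m_x=2$. Over $K(\pi^{1/6})$, the special fiber of the
minimal regular model consists of two elliptic curves meeting at one node. So
$\delta(C)=\frac16$. Theorem \ref{thmLower} gives $c(C)\geq\frac16$, and
(\ref{eqUpper2}) gives $c(C)\leq\frac16$. Thus both bounds are attained.
\end{remark}

\end{document}
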